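# A Short Proof of the Weak Limit Theorem for Proximal Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quaini and Trojani (2022) derive the asymptotic distribution of an estimator obtained by applying a proximal operator to a benchmark estimator. We give a short, self-contained proof of their theorem under its original assumptions. The rescaled error of the estimator is exactly a proximal operator evaluated at the rescaled error of the benchmark. One convex combination shows that this operator is jointly continuous in its argument, its metric and its penalty, so the limit law follows from the continuous mapping theorem. The projection form of the limit needs no conjugate duality, and one of the original hypotheses turns out to be redundant. We also shorten the proof of their second limit theorem, on the modified Ridgeless estimator under irregular designs.

**Keywords:** proximal operator; epigraph convergence; convex penalization; continuous mapping theorem; ridgeless estimator.

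**JEL classification:** C13, C18.

## 1 Introduction

Many regularized estimators can be computed from a preliminary estimate by solving a small convex problem. Given a benchmark $\hat\beta_n^s\in\mathbb R^p$, a positive definite matrix $W_n$, a convex penalty $f_n$ and a constant $\lambda_n>0$, the *proximal estimator* is

$$
\hat\beta_n:=\operatorname*{argmin}_{\beta\in\mathbb R^p}\Big\{\tfrac12\|\beta-\hat\beta_n^s\|_{W_n}^2+\lambda_nf_n(\beta)\Big\}. \tag{1}
$$

The least squares approximation of Wang and Leng (2007) is an early instance. Quaini and Trojani (2022), henceforth QT, study the whole class for fixed $p$. Their main theorem, "Weak limits of proximal estimators" in their Section 3.2, expresses the limit law of $\hat\beta_n$ as a proximal transform of the limit law of $\hat\beta_n^s$.

The theorem allows penalties that are random and take the value $+\infty$, and this is the source of its difficulty. For finite penalties in least squares, limit laws follow from pointwise convergence of convex criteria (Knight and Fu, 2000; Hjort and Pollard, 1993; Hejný et al., 2024). With infinite values, pointwise convergence can identify the wrong limit. The established remedy is epigraph convergence in distribution of the criterion; see Geyer (1996), Knight (1999) and Ferger (2025).

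QT follow this route. They use a sum theorem for epigraph limits, a Skorokhod representation of the criteria, and regular conditional distributions to carry the minimizers to the new probability space. They then invoke results on level-boundedness and on convergence of minimizers. The projection form of the limit comes from the duality between directional derivatives and subdifferentials, together with Moreau's decomposition.

Our first contribution is a proof that uses none of these tools. The limit law follows from one deterministic statement, the joint continuity of the proximal operator, which we prove in a few lines from the sequential definition of epigraph convergence. The usual separate proof that the minimizers stay bounded disappears, because we replace the minimizer by a point that is bounded by construction. The projection form follows by testing one inequality at two points. The only probabilistic results used are Slutsky's lemma and the continuous mapping theorem.

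The ingredients have precedents, and what we offer is the shorter proof.

- For a fixed metric, convergence of proximal operators under epigraph convergence is classical (Attouch, 1984, Ch. 3; Rockafellar and Wets, 2009, Ch. 7). Friedlander, Goodwin and Hoheisel (2021, Prop. 5) let the argument and a scalar step size vary, using a level-boundedness argument. Quoting such a result would leave the work inside the citation, and a varying metric would still need treatment.
- Moving along the segment toward the minimizer is the convexity device of Hjort and Pollard (1993, Lemma 2). The weight we use is taken from van de Geer (2002). Here the segment starts from a moving point, which is what accommodates infinite penalties.
- Ferger (2021, 2025) also obtains limit laws from continuity properties of argmin maps, for general criteria and sets of minimizers.
- The projection formula is a case of the decomposition of Moreau (1965).

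Our second contribution concerns the other limit theorem of QT, on the modified Ridgeless estimator (their Section 4.4). We derive it from a single expansion of a spectral projector, with an explicit remainder. This part is independent of the first. QT's oracle results are applications of the two limit theorems, and we do not revisit them.

Section 2 states the two deterministic facts, Section 3 treats the main theorem, and Section 4 treats irregular designs. Notation and complete proofs follow in the Supplementary Material (SM).

## 2 Proximal operators

Let $\Gamma$ be the set of proper, lower semicontinuous, convex functions $h:\mathbb R^p\to(-\infty,+\infty]$, with a metric that induces epigraph convergence (SM Section A). Let $\mathbb S_{++}$ be the set of symmetric positive definite $p\times p$ matrices. For $(x,W,h)\in\mathbb R^p\times\mathbb S_{++}\times\Gamma$, put

$$
\operatorname{prox}_h^W(x):=\operatorname*{argmin}_{b\in\mathbb R^p}\Big\{\tfrac12\|b-x\|_W^2+h(b)\Big\}. \tag{2}
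$$

The minimizer exists and is unique. Dividing the criterion by $a>0$ shows that

$$
\operatorname{prox}_{ah}^W=\operatorname{prox}_h^{W/a}, \tag{3}
$$

so a tuning constant can always be moved into the metric.

### 2.1 Joint continuity

**Proposition 1 (Continuity of the proximal operator).** *The map $T(x,W,h):=\operatorname{prox}_h^W(x)$ is continuous on $\mathbb R^p\times\mathbb S_{++}\times\Gamma$.*

The idea is as follows. Epigraph convergence supplies points $v_n$ that approach the limiting minimizer and attain the limiting minimum value asymptotically. We move from $v_n$ toward the $n$th minimizer, but by less than one unit. The resulting points are bounded and no worse than $v_n$, so they too approach the limiting minimizer. This is possible only if the full step tends to zero.

**Example 1 (A rotating constraint).** In $\mathbb R^2$, let $h_n$ be zero on the line $\{(s,s/n):s\in\mathbb R\}$ and $+\infty$ elsewhere. The epigraph limit is the indicator of the horizontal axis, and Proposition 1 says that the projections onto the lines converge to the projection onto that axis. The pointwise limit is instead the indicator of the origin. In particular, every nonzero point of the axis is infeasible for every $h_n$, so the starting point $v_n$ must be allowed to move.

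### 2.2 Projection form

Call $h$ *positively homogeneous* if $h(0)=0$ and $h(sb)=sh(b)$ for all $s>0$ and all $b$. For a given $W$, define the closed convex set

$$
B(h):=\{t\in\mathbb R^p:\ \langle t,b\rangle_W\le h(b)\text{ for all }b\in\mathbb R^p\}.
$$

**Proposition 2 (Homogeneous penalties).** *If $h\in\Gamma$ is positively homogeneous, then $B(h)\ne\emptyset$ and*

$$
\operatorname{prox}_h^W=\mathrm{Id}-P^W_{B(h)}.
$$

The proof starts from the proximal point and checks that its residual is the projection. We therefore never need to represent $h$ as a support function.

## 3 Asymptotic distribution of proximal estimators

Consider the estimator (1), with random $\hat\beta_n^s\in\mathbb R^p$, $W_n\in\mathbb S_{++}$ and $f_n\in\Gamma$. The following conditions are those of QT. The objects $\beta_0$, $W_0$, $f_0$, $r_n$ and $\lambda_n$ are nonrandom.

**Assumption 1.** $W_n\to_{\Pr}W_0\in\mathbb S_{++}$.

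**Assumption 2.** $f_n\to_{\Pr}f_0$ in epigraph, $f_0(\beta_0)<\infty$, and $f_n(\beta_0)<\infty$ for all large $n$.

**Assumption 3.** $\xi_n:=r_n(\hat\beta_n^s-\beta_0)\to_d\eta$ for a sequence $r_n\to\infty$ and a random vector $\eta$.

The local behavior of the penalty is described by

$$
q_n(b):=r_n\big[f_n(\beta_0+b/r_n)-f_n(\beta_0)\big],
\qquad
\rho(b):=\lim_{\alpha\downarrow0}\frac{f_0(\beta_0+\alpha b)-f_0(\beta_0)}{\alpha}.
$$

The subdifferential of $f_0$, the normal cone to its domain, and the support function of that cone are all taken in the $W_0$ inner product:

$$
\begin{aligned}
\partial f_0(\beta_0)&:=\{t:\ \langle t,\beta-\beta_0\rangle_{W_0}\le f_0(\beta)-f_0(\beta_0)\text{ for all }\beta\},\\
N&:=\{t:\ \langle t,\beta-\beta_0\rangle_{W_0}\le0\text{ for all }\beta\in\operatorname{dom}f_0\},\\
\sigma_N(b)&:=\sup_{t\in N}\langle t,b\rangle_{W_0}.
\end{aligned}
$$

**Theorem 1 (Weak limits; Quaini and Trojani).** *Suppose that Assumptions 1–3 hold.*

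*(i) If $\lambda_nr_n\to\lambda_0>0$ and $q_n\to_{\Pr}\rho$ in epigraph, then $\partial f_0(\beta_0)\neq\emptyset$ and*

$$
r_n(\hat\beta_n-\beta_0)\to_d\operatorname{prox}_{\lambda_0\rho}^{W_0}(\eta)=\big(\mathrm{Id}-P^{W_0}_{\lambda_0\partial f_0(\beta_0)}\big)(\eta).
$$

*(ii) If $\lambda_nr_n\to0$ and $\lambda_nr_nq_n\to_{\Pr}\sigma_N$ in epigraph, then*

$$
r_n(\hat\beta_n-\beta_0)\to_d\operatorname{prox}_{\sigma_N}^{W_0}(\eta)=\big(\mathrm{Id}-P^{W_0}_{N}\big)(\eta).
$$

QT impose $\partial f_0(\beta_0)\ne\emptyset$ as an extra hypothesis for the projection form in part (i). Here it is a conclusion. Both parts rest on the exact identity

$$
r_n(\hat\beta_n-\beta_0)=\operatorname{prox}^{W_n}_{\lambda_nr_nq_n}(\xi_n). \tag{4}
$$

Proposition 1 lets us pass to the limit in (4), and Proposition 2 evaluates the limit.

**Remark 1 (Other local limits).** The passage to the limit does not use the form of the limiting penalty. Whenever $(\xi_n,W_n,\lambda_nr_nq_n)\to_d(\eta,W_0,h_0)$ in $\mathbb R^p\times\mathbb S_{++}\times\Gamma$, the right side of (4) converges in distribution to $\operatorname{prox}_{h_0}^{W_0}(\eta)$. This contains the extension to a general nonrandom $h_0$ noted by QT. It also allows $W_0$ and $h_0$ to be random.

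## 4 Linear regression with irregular designs

Let $Y=X\beta_0+\varepsilon$, $Q_n:=X'X/n$ and $Q_{0n}:=\mathbb E[Q_n]$. We again use the conditions of QT, except that we do not require the limit in Assumption 5 to be Gaussian.

**Assumption 4.** $Q_{0n}=Q_0+\tau_n^{-1}\Delta$, where $Q_0$ and $\Delta$ are symmetric, $Q_0\succeq0$ and $\tau_n\to\infty$. Moreover, $\mathbb E[X'\varepsilon/n]\to0$.

**Assumption 5.** $\big(\sqrt n(Q_n-Q_{0n}),\,X'\varepsilon/\sqrt n\big)\to_d(\Theta,Z)$.

**Assumption 6.** The thresholds $\nu_n>0$ satisfy $\nu_n\to0$, $\sqrt n\,\nu_n\to\infty$ and $\tau_n\nu_n\to\infty$.

Write $P_0$ for the orthogonal projector onto $\operatorname{Kernel}(Q_0)$, and $P^\perp:=I-P$ for any orthogonal projector $P$. Under Assumption 4, $\mathbb E[X'Y/n]\to Q_0\beta_0$, so the Ridgeless estimand is

$$
\beta_0^{\rm rls}:=Q_0^+\lim_n\mathbb E[X'Y/n]=P_0^\perp\beta_0 .
$$

Form $\check Q_n$ from $Q_n$ by replacing every eigenvalue not exceeding $\nu_n$ by zero. The modified Ridgeless estimator is $\check\beta_n^{\rm rls}:=\check Q_n^+X'Y/n$.

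### 4.1 Expansion of the spectral projector

Let $s$ be the smallest positive eigenvalue of $Q_0$, with $s:=1$ if $Q_0=0$. Put $E_n:=Q_n-Q_0$, and let $\check P_n$ be the orthogonal projector onto $\operatorname{Kernel}(\check Q_n)$.

**Proposition 3 (Projector expansion).** *If $\|E_n\|\le\nu_n<s/2$, then $\operatorname{Rank}\check Q_n=\operatorname{Rank}Q_0$, $\|\check Q_n^+\|\le2/s$, and*

$$
\check P_n^\perp-P_0^\perp=\check Q_n^+E_nP_0+\check P_nE_nQ_0^++R_n,
\qquad \|R_n\|\le2\|E_n\|^2/s^2. \tag{5}
$$

First-order expansions of eigenprojections are standard (Kato, 1966; Tyler, 1981), and QT use a related identity. Their argument perturbs $Q_0$ to $\check Q_n$ and then has to control the effect of thresholding. Writing (5) in terms of $Q_n-Q_0$ removes that step.

### 4.2 Modified Ridgeless estimator

**Theorem 2 (Ridgeless limits; Quaini and Trojani).** *Suppose that Assumptions 4–6 hold, and put $D_n:=\sqrt n(\check\beta_n^{\rm rls}-\beta_0^{\rm rls})$.*

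*(i) If $\operatorname{Range}(Q_{0n})=\operatorname{Range}(Q_0)$ for all large $n$, then $D_n\to_dQ_0^+Z$.*

*(ii) If $\sqrt n/\tau_n\to c\in[0,\infty)$, then*

$$
D_n\to_dP_0(\Theta+c\Delta)Q_0^+\beta_0^{\rm rls}+Q_0^+(\Theta+c\Delta)P_0\beta_0+Q_0^+Z.
$$

*(iii) If, in the setting of (ii), $\|P_0(Q_n-Q_{0n})P_0^\perp\|=o_{\Pr}(n^{-1/2})$, then*

$$
D_n\to_dc\big(P_0\Delta Q_0^+\beta_0^{\rm rls}+Q_0^+\Delta P_0\beta_0\big)+Q_0^+Z.
$$

Part (i) covers the singular designs of QT. Parts (ii) and (iii) cover their nearly-singular designs, in which $\operatorname{Range}(Q_{0n})$ strictly contains $\operatorname{Range}(Q_0)$.

# Supplementary Material

## A Notation

**Linear algebra.** We write $\|\cdot\|$ for the Euclidean norm and its operator norm, $\langle a,b\rangle_W:=a'Wb$, and $\|b\|_W^2:=b'Wb$. The point of a nonempty closed convex set $C$ nearest to $x$ in the norm $\|\cdot\|_W$ is $P_C^W(x)$. The Moore–Penrose inverse of $Q$ is $Q^+$.

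**Epigraph convergence.** For $h_n,h\in\Gamma$, the statement $h_n\to h$ in epigraph means that, for every $b\in\mathbb R^p$:

- **(E1)** $h(b)\le\liminf_nh_n(b_n)$ for every sequence $b_n\to b$;
- **(E2)** $\limsup_nh_n(b_n)\le h(b)$ for some sequence $b_n\to b$.

Condition (E1) also holds along subsequences, as one sees by setting the missing terms equal to $b$. Epigraph convergence is induced by a metric (Rockafellar and Wets, 2009, Prop. 7.2 and Thm. 7.58). As in QT, convergence in probability in epigraph means convergence in probability in the metric space $\Gamma$. In particular, the limits $f_0$, $\rho$ and $\sigma_N$ belong to $\Gamma$ whenever they appear in such a hypothesis.

**Existence of the proximal point.** Fix $v$ with $h(v)<\infty$. By lower semicontinuity, $h\ge h(v)-c$ on the closed unit ball around $v$, for some finite $c$. By convexity, $h(b)\ge h(v)-c\|b-v\|$ outside that ball. The criterion in (2) is therefore lower semicontinuous and tends to $+\infty$ at infinity, so it attains a finite minimum. Strict convexity of the quadratic term makes the minimizer unique.

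**Weak convergence.** We use two textbook facts, valid in metric spaces (van der Vaart and Wellner, 1996, Example 1.4.7 and Thm. 1.3.6). *Slutsky's lemma:* if $U_n\to_dU$ in a Euclidean space and $V_n\to_{\Pr}v$ for a constant $v$, then $(U_n,V_n)\to_d(U,v)$. *Continuous mapping theorem:* if $U_n\to_dU$ and $g$ is continuous, then $g(U_n)\to_dg(U)$.

## B Proofs

### B.1 Proofs of the results in Section 2

**Proof of Proposition 1.** Let $(x_n,W_n,h_n)\to(x,W,h)$. Denote the corresponding criteria in (2) by $F_n$ and $F$, and their minimizers by $u_n$ and $u$. The quadratic terms converge along every convergent sequence of arguments, so $F_n$ and $F$ satisfy (E1) and (E2).

By (E2), choose $v_n\to u$ with $\limsup_nF_n(v_n)\le F(u)$, and set

$$
d_n:=\|u_n-v_n\|,\qquad z_n:=v_n+\frac{u_n-v_n}{1+d_n}.
$$

The point $z_n$ lies between $v_n$ and the minimizer $u_n$ of the convex function $F_n$, so $F_n(z_n)\le F_n(v_n)$. The sequence $(z_n)$ is bounded, because $\|z_n-v_n\|<1$. By (E1), each of its cluster points $z$ satisfies

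$$
F(z)\le\limsup_nF_n(z_n)\le F(u),
$$

and hence equals $u$. Thus $z_n\to u$, and $d_n/(1+d_n)=\|z_n-v_n\|\to0$. It follows that $d_n\to0$, and so $u_n\to u$. ∎

**Proof of Proposition 2.** Let $F$ be the criterion in (2), let $u$ be its minimizer, and put $t:=x-u$. For $h(b)<\infty$ and $0<\alpha<1$, convexity of $h$ gives

$$
0\le\frac{F(u+\alpha(b-u))-F(u)}{\alpha}\le h(b)-h(u)-\langle t,b-u\rangle_W+\frac\alpha2\|b-u\|_W^2 .
$$

Letting $\alpha\downarrow0$ yields

$$
h(b)-\langle t,b\rangle_W\ \ge\ h(u)-\langle t,u\rangle_W\qquad\text{for all }b.
$$

Taking $b=0$ and $b=2u$ shows that the right side is zero. Hence $t\in B(h)$, and every $t'\in B(h)$ satisfies $\langle t',u\rangle_W\le h(u)=\langle t,u\rangle_W$. Therefore

$$
\|x-t'\|_W^2=\|u+(t-t')\|_W^2\ \ge\ \|u\|_W^2=\|x-t\|_W^2,
$$

that is, $t=P^W_{B(h)}(x)$. ∎

### B.2 Proofs of the results in Section 3

**Proof of Theorem 1.** Take $n$ large enough that $f_n(\beta_0)<\infty$, so that $q_n\in\Gamma$. With $\beta=\beta_0+b/r_n$,

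$$
r_n^2\Big\{\tfrac12\|\beta-\hat\beta_n^s\|_{W_n}^2+\lambda_nf_n(\beta)-\lambda_nf_n(\beta_0)\Big\}
=\tfrac12\|b-\xi_n\|_{W_n}^2+\lambda_nr_nq_n(b).
$$

This proves (4). By (3) and (4),

$$
r_n(\hat\beta_n-\beta_0)=T\big(\xi_n,\,W_n/(\lambda_nr_n),\,q_n\big)=T\big(\xi_n,\,W_n,\,\lambda_nr_nq_n\big).
$$

By Slutsky's lemma, the first triple converges in distribution to $(\eta,W_0/\lambda_0,\rho)$ in case (i), and the second to $(\eta,W_0,\sigma_N)$ in case (ii). Since $T$ is continuous by Proposition 1, the continuous mapping theorem and (3) give the limits $\operatorname{prox}_{\lambda_0\rho}^{W_0}(\eta)$ and $\operatorname{prox}_{\sigma_N}^{W_0}(\eta)$.

The functions $\lambda_0\rho$ and $\sigma_N$ are positively homogeneous. By Proposition 2 with $W=W_0$, it remains to identify the sets $B(\lambda_0\rho)$ and $B(\sigma_N)$.

(i) Difference quotients of the convex function $f_0$ are nondecreasing in $\alpha$, so $\rho(b)$ is their infimum over $\alpha>0$. Thus $t\in B(\rho)$ if and only if $\langle t,\alpha b\rangle_{W_0}\le f_0(\beta_0+\alpha b)-f_0(\beta_0)$ for all $\alpha>0$ and all $b$. This says that $t\in\partial f_0(\beta_0)$. Hence $B(\lambda_0\rho)=\lambda_0\partial f_0(\beta_0)$, and this set is nonempty by Proposition 2.

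(ii) The definition of $\sigma_N$ gives $N\subseteq B(\sigma_N)$. Conversely, if $t\in B(\sigma_N)$ and $\beta\in\operatorname{dom}f_0$, then $\langle t,\beta-\beta_0\rangle_{W_0}\le\sigma_N(\beta-\beta_0)\le0$, so $t\in N$. ∎

### B.3 Proofs of the results in Section 4

**Proof of Proposition 3.** We drop the index $n$ and put $e:=\|E\|$. By Weyl's inequality, the ordered eigenvalues of $Q$ and $Q_0$ differ by at most $e$. The $\operatorname{Rank}Q_0$ largest eigenvalues of $Q$ therefore exceed $s/2>\nu$ and are kept. The others are at most $e\le\nu$ and are discarded. This gives the rank statement, $\|\check Q^+\|\le2/s$, and $\|\check PQ\|\le e$.

Now write

$$
\check P^\perp-P_0^\perp=\check P^\perp P_0-\check PP_0^\perp .
$$

Since $\check P^\perp=\check Q^+Q$ and $Q_0P_0=0$, the first term equals $\check Q^+EP_0$. Since $P_0^\perp=Q_0Q_0^+=(Q-E)Q_0^+$,

$$
-\check PP_0^\perp=\check PEQ_0^++R,\qquad R:=-\check PQQ_0^+ .
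$$

As $\|Q_0^+\|\le1/s$, this shows that $\|\check PP_0^\perp\|\le2e/s$. Finally, $\check P$ commutes with $Q$ and $Q_0^+=P_0^\perp Q_0^+$. Hence $R=-(\check PQ)(\check PP_0^\perp)Q_0^+$, and $\|R\|\le2e^2/s^2$. ∎

**Proof of Theorem 2.** By Assumptions 4–6, $\|E_n\|=O_{\Pr}(n^{-1/2}+\tau_n^{-1})=o_{\Pr}(\nu_n)$. Proposition 3 thus applies with probability tending to one, and (5) gives $\check P_n\to_{\Pr}P_0$. By continuity of the ordinary matrix inverse,

$$
\check Q_n^+=(Q_n+\check P_n)^{-1}\check P_n^\perp\ \to_{\Pr}\ (Q_0+P_0)^{-1}P_0^\perp=Q_0^+ .
$$

Since $\check Q_n^+Q_n=\check P_n^\perp$, we have

$$
D_n=\sqrt n\,(\check P_n^\perp-P_0^\perp)\beta_0+\check Q_n^+X'\varepsilon/\sqrt n, \tag{6}
$$

and the last term converges in distribution to $Q_0^+Z$.

(i) For large $n$, $\mathbb E[\operatorname{tr}(P_0Q_nP_0)]=\operatorname{tr}(P_0Q_{0n}P_0)=0$. As $Q_n\succeq0$, this forces $Q_nP_0=0$ almost surely. Hence $\operatorname{Range}(\check Q_n)\subseteq\operatorname{Range}(Q_n)\subseteq\operatorname{Range}(Q_0)$. With probability tending to one, $\check Q_n$ and $Q_0$ have equal rank, and then $\check P_n=P_0$. The first term in (6) vanishes on that event.

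(ii) Here $(\sqrt nE_n,\,X'\varepsilon/\sqrt n)\to_d(\Theta+c\Delta,\,Z)$, so $\sqrt nR_n\to_{\Pr}0$. Substitute (5) into (6), apply Slutsky's lemma, and use $Q_0^+\beta_0=Q_0^+\beta_0^{\rm rls}$.

(iii) The matrix $P_0\Theta P_0^\perp$ is the weak limit of $\sqrt nP_0(Q_n-Q_{0n})P_0^\perp$, and so is zero almost surely. Therefore $P_0\Theta Q_0^+=0$ and, by symmetry of $\Theta$, $Q_0^+\Theta P_0=0$. The terms containing $\Theta$ drop out of the limit in (ii). ∎
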